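\documentclass[twocolumn,prd,nofootinbib,floatfix]{revtex4-1}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\PR}{\mathcal P_{\mathcal R}}
\newcommand{\Mp}{M_{Pl}}

\begin{document}

\title{Stable thermodynamic inflation without inflaton field and its primordial spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study inflation driven by one thermodynamic fluid whose internal variables relax irreversibly. In contrast to the van der Waals-like fluids proposed for this purpose, it can have a concave entropy and a real, subluminal sound speed. Its noise is fixed by the fluctuation-dissipation relation, so the constitutive equations also determine the primordial perturbations. We derive the exact linear equations, gravity included, and solve them in the slow roll limit. For any fluid with one internal variable, the curvature spectrum is $\PR=C\,H^3/s$, where $s$ is the entropy density. We obtain $C$ in closed form, together with the necessary and sufficient condition for it to be finite. For any number of internal variables, we prove that causality implies $C>0.585$. We then give an explicit fundamental equation for which inflation is an attractor and ends in a radiation era. Once the scalar amplitude is normalized, this model gives $n_s\simeq0.972$ and $r\simeq10^{-5}$, in agreement with current data and with no reheating uncertainty. Finally, we discuss the flatness and horizon problems and the limits of the treatment.
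\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Inflation explains why the universe is flat and homogeneous, and it provides the seeds of cosmic structure. The second property is now its sharpest test. The scalar amplitude is $A_s\simeq2.1\times10^{-9}$ \cite{Planck}. Cosmic microwave background (CMB) data give $n_s=0.9682\pm0.0032$ and $r<0.034$, and adding baryon acoustic oscillations shifts the tilt to $n_s=0.9728\pm0.0029$ \cite{Balkenhol}.

Since the inflaton has not been identified, one may ask whether a fluid can replace it. Anaya-Galeana, Luongo and Quevedo \cite{ALQ} proposed a van der Waals-like fluid, derived from geometrothermodynamics, that yields between $58.6$ and $70.5$ e-foldings. Inflation is ended there by a decay switched on at a chosen scale factor, and perturbations are left as an open problem. An earlier study of the same fluid \cite{GQ} noted that its sound speed is imaginary. It left the origin and amplitude of the fluctuations unspecified and adjusted a parameter to match the tilt.

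Irreversibility offers another route. Particle creation \cite{Prigogine}, decaying vacuum energy \cite{Freese} and causal bulk viscosity \cite{Maartens} have long been used to build cosmological backgrounds, and viscous perturbations were studied in Ref.~\cite{Giovannini}. Thermal spectra of fluids are commonly estimated by assigning equilibrium fluctuations to each mode at a crossing scale \cite{Li,Biswas}. Recently, Ghoshal, Mazumdar and Sikorski \cite{Ghoshal} obtained a realistic spectrum from the equilibrium fluctuations of an open subsystem in a quasi-de Sitter phase. The reservoir dynamics and the later transfer of the perturbations were left to a future microscopic model.

Noise is followed dynamically in warm inflation \cite{Berera,GM,BBMR}, which retains the inflaton, and in effective theories of one dissipative scalar mode \cite{LopezNacir,Salcedo}. The calculation closest to ours is that of Graham and Moss \cite{GM}. They reduced strongly damped inflaton and radiation perturbations to a third order equation of hypergeometric type. For a friction proportional to $1/T$ they fitted the amplitude numerically, and the leading term of their fit amounts to $\PR\propto H^3/s$.

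In this work, we derive the background, the exit and the spectrum from one set of constitutive equations. We obtain three results. The first is a closed formula for the slow roll spectrum of an arbitrary fluid with one irreversible process, with its exact range of validity, Eqs.~\eqref{window}--\eqref{C}. The second is a lower bound on the spectrum for any number of processes, Eq.~\eqref{bound}. The third is a stable and causal fluid, Eqs.~\eqref{fund} and \eqref{kin}, that inflates, exits by itself and agrees with the data above. To our knowledge, these results are new.

The paper is organized in the following way. Sect.~\ref{setup} recalls why reversible fluids fail. Sect.~\ref{thermo} introduces the irreversible fluids and proves the three results. In Sect.~\ref{fixing} we fix the parameters, and in Sect.~\ref{bigbang} we treat the flatness and horizon problems. Sect.~\ref{outlook} concludes, and the Appendix justifies the slow roll limit.

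\section{Inflationary setup}\label{setup}

We take a flat Friedmann-Lema\^itre-Robertson-Walker background, sourced by
\begin{equation}
T^{\mu\nu}=h\,u^\mu u^\nu+Pg^{\mu\nu},\qquad h\equiv\rho+P>0 .
\end{equation}
We set $\hbar=c=k_B=1$ and $\Mp^{-2}=8\pi G$. A prime denotes $d/dN$, with $N=\ln a$. The Friedmann and continuity equations are $3\Mp^2H^2=\rho$ and $\rho'=-3h$.

\subsection{Slow roll for a fluid}

With $s$ the entropy density, we define
\begin{equation}
\epsilon=-\frac{H'}{H}=\frac{h}{2\Mp^2H^2},\quad \eta=\frac{h'}{h},\quad \eta_s=\frac{s'}{s}.
\end{equation}
By \emph{slow roll} we mean that these quantities are small and slowly varying.

For a reversible fluid, $P'=c_s^2\rho'$, and hence
\begin{equation}\label{nogo}
\eta=-3(1+c_s^2).
\end{equation}
Slow roll then forces $c_s^2\simeq-1$, so that short wavelengths grow at the unbounded rate $|c_s|k/a$. This obstruction is well known \cite{Endlich,Chen}.

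It applies to the fundamental equation of Ref.~\cite{ALQ},
\begin{equation}\label{old}
S=c_1\ln\left(U+\frac{\alpha}{V}\right)+c_2\ln(V-\beta),
\end{equation}
when this is read as a local law. Once $\alpha$ and $\beta$ are negligible, $c_s^2=c_2/c_1\simeq-1$. For positive temperature we also have $\partial^2S/\partial V^2=-c_2/V^2>0$, so the entropy is not concave. By Eq.~\eqref{nogo}, no other choice of $S(U,V)$ gives stable slow roll.

\section{Irreversible thermodynamic inflation}\label{thermo}

We let the fundamental equation depend on $d$ further extensive variables $X$, which measure the progress of internal processes:
\begin{equation}
S(U,V,X)=V s(\rho,x),\qquad \rho=\frac UV,\quad x=\frac XV .
\end{equation}
The variables $x$ are carried by the flow, as volume fractions are. The temperature, the affinities $\A$, and the pressure and sound speed at fixed $x$ are given by
\begin{equation}
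ds=\frac{d\rho}{T}+\A\cdot dx,\quad P=Ts-\rho,\quad c_s^2=\left.\frac{\partial P}{\partial\rho}\right|_x .
\end{equation}

Besides $\nabla_\mu T^{\mu\nu}=0$, we impose the relaxation law
\begin{equation}\label{relax}
u^\mu\nabla_\mu x=J+\xi,\qquad J=L\A ,
\end{equation}
where the matrix $L(\rho,x)$ is symmetric and positive. This is the Mandelstam-Leontovich description of bulk dissipation \cite{LL,Gavassino}. We take the noise to be Gaussian and white, with the local fluctuation-dissipation relation
\begin{equation}\label{fdt}
\langle\xi(t,\mathbf r)\,\xi^T(\tilde t,\tilde{\mathbf r})\rangle=\frac{2L}{a^3}\,\delta(t-\tilde t)\,\delta^3(\mathbf r-\tilde{\mathbf r}),
\end{equation}
and we treat it as a first order perturbation. These assumptions define our class of fluids. There is no kinetic or gradient energy for $x$, and no shear viscosity or diffusion.

\subsection{Conditions}

Let $\theta=\nabla_\mu u^\mu$. Since $u^\mu\nabla_\mu\rho=-h\theta$ and $h=Ts$, without noise we have
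\begin{equation}
\nabla_\mu(su^\mu)=\A\cdot L\A\ge0 ,
\end{equation}
which is the second law. The source $J$ contains no derivatives. The characteristic speeds are therefore those of the Euler equations at fixed $x$, namely $0$ and $\pm c_s$. We require $0<c_s\le1$, which ensures causality and excludes the gradient instability.

Write $P_x=\partial P/\partial x|_\rho$. On the background, $h'=-3(1+c_s^2)h+P_x\cdot J/H$. This relation and the entropy balance read
\begin{subequations}\label{ident}
\begin{align}
P_x\cdot J&=3Hh\,b,\qquad b\equiv1+c_s^2+\frac\eta3,\\
\A\cdot J&=(3+\eta_s)Hs .
\end{align}
\end{subequations}
Slow roll is now compatible with $c_s^2>0$, because the internal processes replace the enthalpy removed by the expansion.

\subsection{Small perturbations}

We use slices orthogonal to $u^\mu$, with spatial metric $a^2(1+2\R)\delta_{ij}$. For a mode of wavenumber $k$, we set
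\begin{equation}
z=\frac{k}{aH},\quad D=\frac{\delta\rho}{h},\quad \chi=\delta x-\frac{x'}{\rho'}\,\delta\rho .
\end{equation}
On these slices, the Euler equation fixes the lapse perturbation to be $-\delta P/h$, and the momentum constraint gives $\R'=-\delta P/h$ \cite{Bardeen}. The Hamiltonian constraint is $\theta^2=3\rho/\Mp^2-6k^2\R/a^2$, or
\begin{equation}\label{gauss}
\theta=3H(\rho)\left(1-\tfrac13z^2\R\right),
\end{equation}
where $H(\rho)=(\rho/3\Mp^2)^{1/2}$ is evaluated at the local density.

Three short steps close the system. First, $\delta P=(P'/\rho')\delta\rho+P_x\cdot\chi$, with $P'/\rho'=-1-\eta/3$. Second, energy conservation gives $\delta\rho'+3\delta\rho+h\,\delta\theta/H=0$, where $\delta\theta/H=\epsilon D-z^2\R$ by Eq.~\eqref{gauss}. Third, along a flow line $dx/d\rho=-(J+\xi)/(h\theta)$. We linearize this at fixed $\rho$, using Eq.~\eqref{gauss}, and multiply by $\rho'=-3h$. The result is
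\begin{subequations}\label{pert}
\begin{align}
\R'&=\left(1+\frac\eta3\right)D-\frac{P_x\cdot\chi}{h},\\
D'&=-(3+\epsilon+\eta)D+z^2\R,\\
\chi'&=-\mathsf G\chi+\frac{J}{3H}\,z^2\R+\frac{\xi}{H},
\end{align}
\end{subequations}
with $\mathsf G=-(h/H)\,\partial_x(J/h)|_\rho$. No slow roll approximation has been made.

To find $\R$ at a time $N_f$, we introduce the adjoint system
\begin{subequations}\label{adj}
\begin{align}
\lambda_\R'&=-z^2(\lambda_D+\Psi),\qquad \Psi\equiv\frac{J\cdot\lambda_\chi}{3H},\label{adjR}\\
\lambda_D'&=(3+\epsilon+\eta)\lambda_D-\left(1+\frac\eta3\right)\lambda_\R,\label{adjD}\\
\lambda_\chi'&=\mathsf G^T\lambda_\chi+\frac{P_x}{h}\lambda_\R,\label{adjX}
\end{align}
\end{subequations}
with $(\lambda_\R,\lambda_D,\lambda_\chi)=(1,0,0)$ at $N_f$. It is built so that
\begin{equation}\label{pair}
(\lambda_\R\R+\lambda_DD+\lambda_\chi\cdot\chi)'=\lambda_\chi\cdot\xi/H .
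\end{equation}
By Eq.~\eqref{fdt}, the noise injected after an initial time $N_i$ produces the spectrum
\begin{equation}
\PR=\frac{k^3}{2\pi^2}\int_{N_i}^{N_f}\frac{2\,\lambda_\chi\cdot L\lambda_\chi}{Ha^3}\,dN .
\end{equation}

The Cauchy-Schwarz inequality gives $(\lambda_\chi\cdot L\lambda_\chi)(\A\cdot J)\ge(J\cdot\lambda_\chi)^2$. Using Eq.~\eqref{ident}, we find
\begin{equation}\label{master}
\PR\ge\frac{9}{\pi^2}\int_{N_i}^{N_f}\frac{H^3}{s}\,\frac{z^3\Psi^2}{3+\eta_s}\,dN ,
\end{equation}
\emph{with equality for $d=1$}. The noise strength has been traded for the entropy production, as in the thermodynamic uncertainty relation of Barato and Seifert \cite{Barato}.

In the \emph{de Sitter limit} we set $\epsilon=\eta=\eta_s=0$, keep the other coefficients constant, and let $z$ run from $\infty$ to $0$. A prime then means $-z\,d/dz$, and Eq.~\eqref{master} becomes
\begin{equation}\label{masterdS}
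C\equiv\frac{s}{H^3}\,\PR\ge\frac{3}{\pi^2}\int_0^\infty z^2\Psi^2\,dz .
\end{equation}

\subsection{The spectrum for one process}

For $d=1$ we use the nonadiabatic pressure $\Gamma=P_x\chi/h$ in place of $\chi$. Its decay rate per e-folding is
\begin{equation}\label{nu}
\nu=\mathsf G-\left(\ln\left|P_x/h\right|\right)' .
\end{equation}
We assume $\nu>0$, so that the background is an attractor. With $\lambda_\chi=P_x\lambda_\Gamma/h$, Eq.~\eqref{adjX} becomes
\begin{equation}\label{adjG}
\lambda_\Gamma'=\nu\lambda_\Gamma+\lambda_\R,\qquad \Psi=b\lambda_\Gamma .
\end{equation}
In the de Sitter limit, the functions $s$ and $L$ thus enter only through the two numbers $c_s$ and $\nu$. We define
\begin{equation}
m=\frac32+\frac{3-\nu}{2c_s^2},\qquad n=1+\frac\nu2-m .
\end{equation}

We need the solution that is regular at $z=0$. Let $\lambda_\R=\sum_jp_jz^{2j}$, with $p_0=1$. The coefficients of $\lambda_D$ and $\lambda_\Gamma$ are then $p_j/(2j+3)$ and $-p_j/(2j+\nu)$, and Eq.~\eqref{adjR} gives
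\begin{equation}
(2j+2)\,p_{j+1}=-\frac{2c_s^2\,(j+m)}{(2j+3)(2j+\nu)}\,p_j .
\end{equation}
Hence $\Psi=-(1+c_s^2)F(c_sz)/\nu$, where
\begin{equation}
F(v)={}_1F_2\left(m;\tfrac32,m+n;-\tfrac14v^2\right).
\end{equation}

For $m,n>0$ we have
\begin{equation}\label{sine}
vF(v)=\frac{2}{B(m,n)}\int_0^1q^{2m-2}(1-q^2)^{n-1}\sin(vq)\,dq ,
\end{equation}
with $B$ the Euler beta function, as one checks by expanding the sine. Plancherel's theorem then yields
\begin{equation}\label{planch}
\int_0^\infty v^2F^2\,dv=\pi\,\frac{B\left(2m-\frac32,\,2n-1\right)}{B(m,n)^2},
\end{equation}
provided that $m>3/4$ and $n>1/2$.

Both inequalities are necessary. At large $v$, the function $F$ is the sum of an algebraic and an oscillating part, with leading terms $A_1v^{-2m}$ and $A_2v^{-n-1}\cos(v+\text{const})$ \cite{DLMF}. In terms of Euler's gamma function $\Gamma_E$, we have $A_1\propto1/[\Gamma_E(\frac32-m)\Gamma_E(n)]$ and $A_2\propto1/\Gamma_E(m)$. If $m\le3/4$, then $n>0$ and $A_1\neq0$. If $n\le1/2$, then $m>0$ and $A_2\ne0$. In both cases the integral diverges.

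We have obtained our first result. \emph{For any fluid with one internal process, the spectrum in the de Sitter limit is finite if and only if}
\begin{equation}\label{window}
3-\frac{c_s^2}{1+c_s^2}<\nu<3+\frac32\,c_s^2 .
\end{equation}
\emph{In that case it is scale invariant and equal to}
\begin{equation}\label{spectrum}
\PR=C\,\frac{H^3}{s},
\end{equation}
\emph{where}
\begin{equation}\label{C}
C=\frac{3(1+c_s^2)^2}{\pi c_s^3\nu^2}\,\frac{B\left(2m-\frac32,\,2n-1\right)}{B(m,n)^2}.
\end{equation}
The Appendix proves that Eq.~\eqref{spectrum}, evaluated at $k=aH$, is the limit of the exact spectrum as the slow roll parameters tend to zero. It also shows that initial fluctuations of thermal size are forgotten.

The window \eqref{window} has a simple meaning. Inside the horizon, sound waves decay as $a^{-n-1}$ and the nonpropagating mode as $a^{-2m}$, while the amplitude of fresh noise decreases as $a^{-3/2}$. If both modes decay faster than the noise, the spectrum is generated near the sound horizon. Otherwise it depends on the initial time or on a microscopic cutoff.

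For $\nu=3$ we have $m=3/2$, $n=1$ and $F=3j_1(v)/v$, with $j_1$ the spherical Bessel function. Then
\begin{equation}\label{C3}
C=\frac{(1+c_s^2)^2}{2\pi c_s^3}.
\end{equation}
This case can be checked directly. Eqs.~\eqref{pert} reduce to $\R''+3\R'+c_s^2z^2\R=-P_x\xi/(Hh)$, whose late time Green function is $j_1(v)/v$, and $\int_0^\infty j_1^2\,dv=\pi/6$ reproduces Eq.~\eqref{C3}.

\subsection{A lower bound for any number of processes}

We now let $d$ be arbitrary. In the de Sitter limit, $\mathsf G$, $J/H$ and $P_x/h$ are constant in a suitable basis for $\chi$. We assume again an attractor, so that the eigenvalues of $\mathsf G$ have positive real parts. The regular solution of Eqs.~\eqref{adj} is then a power series in $z^2$. It is entire, because the system has no other finite singular point.

We first bound its growth. The vector $Y=(\lambda_\R/z,\lambda_D,\lambda_\chi)$ obeys $dY/dz=(\mathsf M_0+\mathsf M_1/z)Y$ with constant matrices, where
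\begin{equation}
\mathsf M_0Y=\left(\lambda_D+\Psi,\ \frac{\lambda_\R}{z},\ -\frac{P_x}{h}\frac{\lambda_\R}{z}\right).
\end{equation}
The matrix $\mathsf M_0$ has rank two. By Eq.~\eqref{ident}, its nonzero eigenvalues are $\pm\sqrt{1-b}=\pm ic_s$, so it is diagonalizable. Gronwall's inequality in its eigenbasis shows that $Y$ has exponential type at most $c_s$, and grows at most polynomially for real $z$.

If the integral in Eq.~\eqref{masterdS} diverges, any lower bound holds. Otherwise, the Paley-Wiener theorem applies to the odd function $z\Psi$ and gives
\begin{equation}\label{PW}
z\Psi=\int_0^{c_s}f(q)\sin(zq)\,dq,\qquad C\ge\frac{3}{2\pi}\int_0^{c_s}f^2dq ,
\end{equation}
for some square integrable $f$.

Next, we derive a sum rule that does not involve the internal processes. Eqs.~\eqref{adjR} and \eqref{adjD} imply
\begin{equation}
\left[e^{-z}\left((1+z)\lambda_\R+z^2\lambda_D\right)\right]'=-z^2(1+z)e^{-z}\,\Psi .
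\end{equation}
The bracket vanishes at $z=\infty$ and equals one at $z=0$. Therefore $\int_0^\infty(1+z)e^{-z}z\Psi\,dz=-1$. Inserting Eq.~\eqref{PW}, we get
\begin{equation}\label{sumrule}
\int_0^{c_s}f(q)\,\frac{q(3+q^2)}{(1+q^2)^2}\,dq=-1 .
\end{equation}

The Cauchy-Schwarz inequality now gives our second result. \emph{In the de Sitter limit, for any number of internal processes,}
\begin{equation}\label{bound}
C\ge\frac{3}{2\pi K(c_s)},\qquad K(c_s)=\int_0^{c_s}\frac{q^2(3+q^2)^2}{(1+q^2)^4}\,dq .
\end{equation}

The substitution $q=\tan(\vartheta/2)$ turns the integrand into $\frac14(4-3\cos^2\vartheta-\cos^3\vartheta)\,d\vartheta$, so that
\begin{equation}
K(1)=\frac{5\pi}{16}-\frac16,\qquad K\!\left(\tfrac1{\sqrt3}\right)=\frac{5\pi}{24}-\frac{3\sqrt3}{16}.
\end{equation}
Causality thus implies $C>0.585$, and the observed amplitude requires $s/H^3>2.7\times10^8$. For $c_s^2=1/3$ the bound is $C\ge1.448$, while Eq.~\eqref{C3} gives $1.470$. At this sound speed, the bound cannot be improved by more than $2\%$.

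\subsection{An explicit fundamental equation}

We now exhibit a fluid inside the window \eqref{window}. We propose
\begin{equation}\label{fund}
S=\frac43\left(\frac{\pi^2g_*}{30}\right)^{1/4}V^{1/4}\left(U-\frac{\alpha X^2}{V}\right)^{3/4},
\end{equation}
with $\alpha>0$. This is radiation with a repulsive van der Waals term, similar to the one in Eq.~\eqref{old}, whose strength now depends on $X$.

The entropy \eqref{fund} is extensive. It is also concave, since $U-\alpha X^2/V$ is concave and the weighted geometric mean is concave and increasing. The equations of state are
\begin{equation}
\rho=\rho_r+\alpha x^2,\quad P=\frac{\rho_r}{3}-\alpha x^2,\quad \A=-\frac{2\alpha x}{T},
\end{equation}
with $\rho_r=\pi^2g_*T^4/30$. In every state, $c_s^2=1/3$ and $\rho\ge|P|$.

We choose a rate that is linear near equilibrium and saturates away from it,
\begin{equation}\label{kin}
J=-\gamma T\,\frac{x}{\max(|x|,x_0)},
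\end{equation}
with $\gamma,x_0>0$. The coefficient $L=J/\A$ is positive and finite.

Let $\bar s=2\gamma\Mp\sqrt{\alpha/3}$, and let $\bar\rho$ be the radiation density when $s=\bar s$. For $x>0$, we define
\begin{equation}
\sigma=\frac{s}{\bar s},\quad \varrho=\frac{\rho_r}{\bar\rho}=\sigma^{4/3},\quad y=\frac{\alpha x^2}{\bar\rho},
\end{equation}
and we assume $y_0\equiv\alpha x_0^2/\bar\rho\le10^{-2}$. The exact background equations are
\begin{subequations}\label{bg}
\begin{align}
\sigma'&=3(W-\sigma),\qquad y'=-4\sigma^{1/3}W,\\
W&=\min\left(1,\sqrt{y/y_0}\right)\sqrt{\frac{y}{y+\varrho}} .
\end{align}
\end{subequations}
Moreover, $\epsilon=2\varrho/(y+\varrho)$, so the expansion accelerates exactly when $y>\varrho$.

The function $W<1$ increases with $y$ and decreases with $\sigma$. Hence $W=\sigma$ has one root $\sigma_-(y)\in(0,1)$, which increases with $y$. Consider the band
\begin{equation}\label{band}
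\sigma_-(y)\le\sigma\le1 .
\end{equation}
Above it, $(\sigma-1)'\le-3(\sigma-1)$. Below it, $W\ge\sigma_-$, and $\sigma_-$ decreases in time, so $(\sigma_--\sigma)'\le-3(\sigma_--\sigma)$. \emph{The band is therefore invariant, and every solution approaches it at least as fast as $a^{-3}$.} From now on we consider solutions in the band.

The equation for $\sigma_-$ gives
\begin{subequations}\label{lower}
\begin{align}
\varrho&\ge(1+1/y)^{-2/3}, & y&\ge y_0,\label{lowa}\\
\varrho&\ge\max\left[y,\ (y^2/2y_0)^{2/5}\right], & y&\le y_0 .\label{lowb}
\end{align}
\end{subequations}
The first line follows from $\sigma_-^2\ge y/(y+1)$. For the second, the lower edge satisfies $\varrho^{3/2}(y+\varrho)=y^2/y_0$. There, $\varrho<y$ would imply $2y_0\sqrt y>1$, which is false. Thus $\varrho\ge y$ and $2\varrho^{5/2}\ge y^2/y_0$.

The universe accelerates as long as $y>1$. Since $|y'|\le4$, a solution starting at $y_i$ inflates for at least $(y_i-1)/4$ e-foldings.

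For large $y$, Eq.~\eqref{lowa} shows that $\sigma$ and $W$ are $1+O(1/y)$, so inflation is nearly isothermal. By Eqs.~\eqref{bg},
\begin{equation}\label{sr}
\epsilon=\frac2y+O(y^{-2}),\qquad \eta,\ \eta_s,\ \eta'=O(y^{-1}).
\end{equation}
For $y>y_0$ we have $J/h=-\gamma/s$, and so $\mathsf G=\A J/(Hs)=3+\eta_s$. Since $P_x=-8\alpha x/3$, Eq.~\eqref{nu} gives
\begin{equation}\label{numodel}
\nu=3+\eta_s+\eta-\frac{y'}{2y}=3+O(y^{-1}).
\end{equation}
The model lies inside the window \eqref{window}, and to leading order in slow roll
\begin{equation}\label{Pmodel}
\PR=\frac{8}{\sqrt3\,\pi}\left.\frac{H^3}{s}\right|_{k=aH}.
\end{equation}

\subsection{End of inflation}

The variable $y$ decreases monotonically. It cannot have a positive limit, because Eqs.~\eqref{lower} would then keep $y'$ away from zero. Thus $y\to0$, and by Eq.~\eqref{lowb}
\begin{equation}
\frac{y}{\varrho}\le(2y_0)^{2/5}y^{1/5}\longrightarrow0 .
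\end{equation}
\emph{Inflation ends by itself, and the fluid becomes pure radiation.}

We can also control the entropy produced. Eqs.~\eqref{bg} give $d\ln(sa^3)/dy=-3/(4\varrho)$. From a given $y$ onward, the comoving entropy therefore grows by a factor $e^{3N_S}$, where
\begin{equation}\label{NS}
N_S(y)=\int_0^y\frac{d\tilde y}{4\varrho}.
\end{equation}
We use Eqs.~\eqref{lower} on three intervals. The interval $(0,y_0)$ contributes at most $\frac54\,2^{2/5}y_0^{3/5}<0.11$. On $(y_0,1)$ we have $1/\varrho\le1+\tilde y^{-2/3}$, which contributes at most $1$. On $(1,y)$ we have $1/\varrho\le1+2/(3\tilde y)$. Since also $\varrho\le1$, for $y\ge1$ we obtain
\begin{equation}\label{NSbound}
\frac y4\le N_S(y)\le\frac y4+\frac16\ln y+1 .
\end{equation}

Finally, the exit does not alter $\R$ on observable scales. During slow roll, $D$ and $\Gamma$ are damped outside the horizon, and their sources vanish as positive powers of $z$. The stage between a fixed large $y$ and $y_0$ lasts a bounded number of e-foldings, with bounded coefficients in Eqs.~\eqref{pert}. It can amplify $D$ and $\Gamma$ only by a factor independent of $k$.

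For $y<y_0$, the last term of Eq.~\eqref{numodel} is doubled. Using $\eta_s=3\eta/4\ge-3$ and Eq.~\eqref{lowb}, we find $\nu\ge4/\sqrt{2y_0}-4>24$, while $3+\epsilon+\eta$ is nonnegative and tends to one. No new growing mode appears. Hence $\R$ is conserved until horizon re-entry, up to positive powers of $z$, and the final perturbation is adiabatic.

\section{Fixing the free parameters}\label{fixing}

The constants $\alpha$ and $\gamma$ enter only through $\bar s$, and Eq.~\eqref{NSbound} holds for every allowed $x_0$. For given $g_*$, there is thus one parameter to fix, and we use $A_s$ for it. The label $p$ marks the time when the pivot scale $k_p=0.05\,\mathrm{Mpc}^{-1}$ crosses the horizon, and we set $a_0=1$.

\subsection{Number of e-foldings}

We assume, as usual, that no entropy is produced after the fluid has relaxed. The present entropy density, $s_0\simeq2891\,\mathrm{cm}^{-3}$, is then $s_pa_p^3e^{3N_S}$. With $k_p=a_pH_p$ and $H_p^3/s_p=A_s/C$, we find
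\begin{equation}\label{Npivot}
N_S(y_p)=\frac13\ln\frac{A_s\,s_0}{C\,k_p^3}\simeq55.25 .
\end{equation}
This number depends neither on the energy scale of inflation nor on $g_*$. Eq.~\eqref{NSbound} then gives
\begin{equation}\label{yp}
213\lesssim y_p\lesssim221 .
\end{equation}

\subsection{Spectral index}

Since $s\simeq\bar s$, Eq.~\eqref{Pmodel} gives $\PR\propto H^3\propto y^{3/2}$, with $dy/d\ln k\simeq-4$. To leading order in slow roll,
\begin{subequations}\label{ns}
\begin{align}
n_s&=1-\frac{6}{y_p}\simeq0.972,\\
\frac{dn_s}{d\ln k}&=-\frac{24}{y_p^2}\simeq-5\times10^{-4}.
\end{align}
\end{subequations}
The range \eqref{yp} corresponds to $0.9718\lesssim n_s\lesssim0.9729$. This is within $1.5\sigma$ of the CMB value of Ref.~\cite{Balkenhol}, and within $0.4\sigma$ of the value that includes baryon acoustic oscillations.

\subsection{Temperature and tensor modes}

The fluid has no anisotropic stress. Tensor modes that start in their vacuum thus have the standard spectrum $2H^2/(\pi^2\Mp^2)$. Using $\epsilon=Ts/(2\Mp^2H^2)$, we obtain
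\begin{equation}\label{r}
r=\frac{4\epsilon}{\pi^2C}\,\frac HT .
\end{equation}
By Eq.~\eqref{bound}, every causal fluid of our class has $r<0.7\,\epsilon H/T$ in slow roll.

For the explicit model, $s/H^3=C/A_s\simeq7.0\times10^8$, with $s=2\pi^2g_*T^3/45$. Taking $g_*=106.75$ as a reference value, we find
\begin{equation}
\frac{T_p}{H_p}\simeq246,\qquad r\simeq1.0\times10^{-5},
\end{equation}
and $r$ scales as $g_*^{1/3}$. It follows that $H_p\simeq8\times10^{11}$\,GeV, $T_p\simeq2\times10^{14}$\,GeV and $\rho_p^{1/4}\simeq1.8\times10^{15}$\,GeV. The free parameter is $\gamma\sqrt\alpha\simeq1.3\times10^{26}\,\mathrm{GeV}^2$.

\section{Big Bang inconsistencies in irreversible inflation}\label{bigbang}

\subsection{The horizon problem}

The present Hubble volume was initially inside the horizon if $a_iH_i\le H_0$. We write $(aH)^3=(H^3/s)(sa^3)$, and note that $N_S(y_i)-N_S(y_p)\ge(y_i-y_p)/4$ by Eq.~\eqref{NS}. Up to a factor $1+O(1/y_p)$, this gives
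\begin{equation}\label{hor}
\frac{a_iH_i}{H_0}\le\frac{k_p}{H_0}\sqrt{\frac{y_i}{y_p}}\;e^{-(y_i-y_p)/4}.
\end{equation}
Since $k_p/H_0\simeq222$, any $y_i\ge300$ gives $a_iH_i/H_0<10^{-6}$. The initial state only has to exceed a threshold, and the duration of inflation is not confined to a narrow interval.

\subsection{The flatness problem}

A small spatial curvature evolves as $\Omega_K\propto(aH)^{-2}$. For $y_i\ge300$, Eq.~\eqref{hor} gives
\begin{equation}
|\Omega_{K,0}|<10^{-12}\,|\Omega_{K,i}| .
\end{equation}

We can now list what the construction achieves and what it assumes.

\begin{itemize}
\item[-] Eqs.~\eqref{window}--\eqref{C} and \eqref{bound} hold for whole classes of fluids. The tilt \eqref{ns} instead depends on the rate \eqref{kin}. Both this rate and Eq.~\eqref{fund} are postulated, and we have derived them neither from particle physics nor from geometrothermodynamics.

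\item[-] Sound is the only propagating scalar mode. Formally, the explicit model is what remains of warm inflation with friction proportional to $1/T$ when the inertia and the gradient energy of the field are removed. The general results do not require such a split into vacuum energy and radiation.

\item[-] We have neglected the shear viscosity $\eta_{sh}$, which we estimate to matter for $z\gtrsim z_v=(sT/\eta_{sh}H)^{1/2}$. In the explicit model, noise injected at $z>z_v\gg1$ supplies a fraction $3\sqrt3/(\pi z_v)$ of the spectrum. This is about $3\%$ for $\eta_{sh}/s=0.1$. The numbers of Sect.~\ref{fixing} therefore refer to a strongly coupled plasma, and a weakly coupled one needs a separate calculation.

\item[-] Replacing $U$ by $U-\rho_\Lambda V$ in Eq.~\eqref{fund} adds a late accelerated phase and preserves stability and causality. The value of $\rho_\Lambda$ is an input.
\end{itemize}

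\section{Outlooks and perspectives}\label{outlook}

We showed that irreversible processes allow a single fluid to inflate with a concave entropy and a real, subluminal sound speed. The same processes generate the primordial fluctuations, whose amplitude is set by the inverse entropy of a Hubble volume.

For one process, we found the coefficient in closed form and determined exactly when it is finite. For any number of processes, we bounded it from below by combining the fluctuation-dissipation relation, causality and a sum rule.

We also gave an explicit fluid for which inflation is an attractor and ends in radiation. Its entropy production ties the pivot scale to the exit, so one normalization yields $n_s\simeq0.972$ and $r\simeq10^{-5}$. A detection of $r$ at the level of $10^{-3}$ would exclude it.

Our analysis is linear, and the model has not been confronted with limits on non-Gaussianity. Computing the bispectrum is the natural next test. Other open tasks are to include shear viscosity and to derive the rate \eqref{kin} from a microscopic theory.

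\appendix

\section{The slow roll limit}

Let $d=1$. Suppose that, between $N_i$ and $N_f$, the quantities $\epsilon$, $\eta$, $\eta'$, $\eta_s$ and $c_s'$ are bounded in modulus by $\delta$. Suppose also that $c_s$ and $\nu$ stay within $\delta$ of fixed values satisfying Eq.~\eqref{window}. We show that $\PR$, divided by $H^3/s$ at $k=aH$, tends to $C$ as $\delta\to0$, $z_i\to\infty$ and $z_f\to0$. For the explicit model, Eqs.~\eqref{sr} and \eqref{numodel} give $\delta=O(1/y)$, with $y$ evaluated at $N_f$.

Fix $z_1$ and consider first $z\le z_1$. Backward in time, Eqs.~\eqref{adjD} and \eqref{adjG} are damped. They express $\lambda_D$ and $\lambda_\Gamma$ as integrals of $\lambda_\R$ with exponentially decaying kernels. Eq.~\eqref{adjR} is then a Volterra equation with the integrable weight $z^2$. By Gronwall's inequality, its solution is uniformly bounded, and it converges at each fixed $z$ to the regular de Sitter solution.

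For large $z$, we introduce
\begin{equation}
\begin{gathered}
w=\frac{\lambda_\R}{c_sz},\qquad \psi=\frac{\lambda_D+b\lambda_\Gamma}{c_s^2},\\
\ell=\lambda_D+\left(1+\frac\eta3\right)\lambda_\Gamma ,
\end{gathered}
\end{equation}
so that $\lambda_\Gamma=\psi-\ell/c_s^2$. Up to terms linear in $(w,\psi,\ell)$, with coefficients that are $O(\delta)$ uniformly in $z$, the adjoint system reads
\begin{subequations}
\begin{align}
w'&=w-c_sz\,\psi,\\
\psi'&=c_sz\,w+(2n+1)\psi+\beta_1\ell,\\
\ell'&=2m\,\ell+\beta_2\psi .
\end{align}
\end{subequations}
Here $m$, $n$, $\beta_1=(1+c_s^2)(3-\nu)/c_s^4$ and $\beta_2=\nu-3$ take their limiting values. The quadratic form
\begin{equation}
E=w^2+\psi^2+\ell^2+\frac{2w}{c_sz}\left[n\psi+(\beta_1+\beta_2)\ell\right]
\end{equation}
is comparable to $w^2+\psi^2+\ell^2$ for large $z$. Differentiation gives
\begin{equation}
E'=(2n+2)(w^2+\psi^2)+4m\,\ell^2+O\!\left(\delta+z^{-1}\right)E .
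\end{equation}

Eq.~\eqref{window} states precisely that $2n+2>3$ and $4m>3$. Choose $\kappa>0$ such that both exceed $3+3\kappa$. For $z_1$ large and $\delta$ small, integrating backward with $z'=-(1-\epsilon)z$ yields
\begin{equation}\label{decay}
E\le\text{const}\times z^{-3-2\kappa},\qquad z\ge z_1 .
\end{equation}

The ratio of $H^3/s$ to its value at $z=1$ is bounded by $e^{O(\delta)|\ln z|}$. After division by that value, the integrand of Eq.~\eqref{master} is therefore bounded by a constant times $\min(z^2,z^{-\kappa})$. Dominated convergence, together with Eq.~\eqref{planch}, gives Eq.~\eqref{C}.

By Eq.~\eqref{pair}, the initial state adds to $\R(N_f)$ the term $\lambda_\R\R+\lambda_DD+\lambda_\Gamma\Gamma$, evaluated at $N_i$. Suppose that the velocity $z\R$, and also $D$ and $\Gamma$, have initial mode variances of thermal size, $O(1/sa^3)$. By Eq.~\eqref{decay}, their relative contribution to the spectrum is $O(z_i^{-\kappa})$, which vanishes in the limit.

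\begin{thebibliography}{99}

\bibitem{Planck} N.~Aghanim \emph{et al.} (Planck Collaboration), Astron. Astrophys. \textbf{641}, A6 (2020).

\bibitem{Balkenhol} L.~Balkenhol \emph{et al.}, \emph{Inflation at the end of 2025: constraints on $r$ and $n_s$ using the latest CMB and BAO data}, arXiv:2512.10613.

\bibitem{ALQ} J.~Anaya-Galeana, O.~Luongo and H.~Quevedo, \emph{A thermodynamic model of inflation without inflaton field}, arXiv:2407.02429.

\bibitem{GQ} C.~Gruber and H.~Quevedo, \emph{An effective model for inflation from geometrothermodynamics: a detailed analysis of thermodynamics and cosmological perturbations}, arXiv:1710.01448.

\bibitem{Prigogine} I.~Prigogine, J.~Geheniau, E.~Gunzig and P.~Nardone, Gen. Rel. Grav. \textbf{21}, 767 (1989).

\bibitem{Freese} K.~Freese, F.~C.~Adams, J.~A.~Frieman and E.~Mottola, Nucl. Phys. B \textbf{287}, 797 (1987).

\bibitem{Maartens} R.~Maartens and V.~M\'endez, \emph{Nonlinear bulk viscosity and inflation}, arXiv:astro-ph/9611205.

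\bibitem{Giovannini} M.~Giovannini, \emph{Quasiadiabatic modes from viscous inhomogeneities}, arXiv:1602.08748.

\bibitem{Li} W.-J.~Li \emph{et al.}, \emph{Thermal fluctuations in viscous cosmology}, arXiv:1001.5152.

\bibitem{Biswas} T.~Biswas, R.~Brandenberger, T.~Koivisto and A.~Mazumdar, Phys. Rev. D \textbf{88}, 023517 (2013).

\bibitem{Ghoshal} A.~Ghoshal, A.~Mazumdar and B.~Sikorski, \emph{Statistical fluctuations as primordial correlators in the CMB: finite chemical potential thermodynamics}, arXiv:2609.24998.

\bibitem{Berera} A.~Berera, Phys. Rev. Lett. \textbf{75}, 3218 (1995).

\bibitem{GM} C.~Graham and I.~G.~Moss, \emph{Density fluctuations from warm inflation}, arXiv:0905.3500.

\bibitem{BBMR} M.~Bastero-Gil, A.~Berera, I.~G.~Moss and R.~O.~Ramos, \emph{Cosmological fluctuations of a random field and radiation fluid}, arXiv:1401.1149.

\bibitem{LopezNacir} D.~L\'opez Nacir, R.~A.~Porto, L.~Senatore and M.~Zaldarriaga, JHEP \textbf{01}, 075 (2012).

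\bibitem{Salcedo} S.~Ag\"u\'i Salcedo, T.~Colas and E.~Pajer, JHEP \textbf{10}, 248 (2024).

\bibitem{Endlich} S.~Endlich, A.~Nicolis and J.~Wang, JCAP \textbf{10}, 011 (2013).

\bibitem{Chen} X.~Chen, H.~Firouzjahi, M.~H.~Namjoo and M.~Sasaki, JCAP \textbf{09}, 012 (2013).

\bibitem{LL} L.~D.~Landau and E.~M.~Lifshitz, \emph{Fluid Mechanics}, 2nd ed. (Pergamon, Oxford, 1987), Sect.~81.

\bibitem{Gavassino} L.~Gavassino, M.~Antonelli and B.~Haskell, Class. Quantum Grav. \textbf{38}, 075001 (2021).

\bibitem{Bardeen} J.~M.~Bardeen, Phys. Rev. D \textbf{22}, 1882 (1980); D.~H.~Lyth, Phys. Rev. D \textbf{31}, 1792 (1985).

\bibitem{Barato} A.~C.~Barato and U.~Seifert, Phys. Rev. Lett. \textbf{114}, 158101 (2015).

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Sect.~16.11.

\end{thebibliography}

\end{document}
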